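\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\rev}{\textnormal{\textsc{Rev}}}
\newcommand{\core}{\textnormal{\textsc{Core}}}
\newcommand{\rest}{\textnormal{\textsc{Rest}}}
\newcommand{\sold}{\textnormal{\textsc{Sold}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mpp}{\mathcal{M}_{\mathrm{PP}}}
\newcommand{\eps}{\varepsilon}

\title{Computing Simple Mechanisms: Raise-and-Lower over Item Prices}
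\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of computing an approximately revenue-optimal auction for several XOS bidders with independent items. Cai, Oikonomou, and Zhao~\cite{COZ22} proved that a posted price mechanism or a two-part tariff with a constant fraction of the optimal revenue can be found in polynomial time. Their proof lifts a duality-based benchmark to a linear program, approximates the implicit polytopes in that program, and rounds the solution.

We give a short, self-contained proof of their theorem. To find the tariff, we simulate it repeatedly, raising the price of every item that sells and lowering the price of every item that does not. The benchmark appears only in the analysis, so it never has to be optimized. The algorithm is a $71$-approximation, and it needs only value and demand queries, even for XOS bidders.
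\end{abstract}

\section{Introduction}\label{sec:intro}

Optimal multi-item auctions are hard to describe and hard to compute, which has led to a long search for simple auctions that are nearly as profitable. The standard model for this search is the \emph{item-independent} setting: there are $n$ bidders and $m$ items, and bidder $i$'s private information about item $j$ is drawn independently from a distribution $D_{ij}$. For XOS bidders, Cai and Zhao~\cite{CZ17} showed that a mechanism of one of the following two kinds earns a constant fraction of $\opt$, the optimal revenue of a Bayesian Incentive Compatible (BIC) and Individually Rational (IR) mechanism.

\paragraph{Rationed Posted Price Mechanism (RPP).} The seller visits the bidders one by one. Bidder $i$ may buy at most one of the remaining items, and item $j$ costs her $p_{ij}$.

\paragraph{Two-part Tariff Mechanism (TPT).} The seller visits the bidders one by one, and item $j$ costs $p_j$ for everybody. Each bidder sees the remaining items and is quoted an entry fee, determined by who she is and what remains. If she pays it, she may buy any remaining bundle at the item prices.

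\medskip
Both kinds are Dominant Strategy Incentive Compatible (DSIC) and IR. The main theorem of Cai, Oikonomou, and Zhao~\cite{COZ22} is that a good mechanism of one of these kinds can be computed in polynomial time, although each bidder has exponentially many types. We prove it again, in a somewhat stronger form.

\medskip\noindent\hspace{0.7cm}\begin{minipage}{0.9\textwidth}
\textbf{Result:} For XOS bidders with independent items, an RPP or a TPT with revenue at least $\opt/71$ can be computed with high probability in polynomial time, using value and demand queries. Theorem~\ref{thm:main} is the precise statement.
\end{minipage}

\medskip
The algorithm of~\cite{COZ22} uses a stronger \emph{adjustable} demand oracle for XOS bidders. That paper also shows that the stronger oracle cannot be simulated efficiently by the usual ones. Our algorithm does not simulate it, so the two results are consistent.

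\subsection{Our Approach and Techniques}

The proof in~\cite{COZ22} starts from the revenue benchmark of~\cite{CZ17}, a truncated welfare whose truncation depends on the allocation. It then approximately maximizes this non-concave benchmark and reads the item prices off the solution. That takes a lifted linear program, a multiplicative approximation of the polytope of marginal reduced forms, the ellipsoid method, and an extension of the analysis of~\cite{CZ17} to fractional solutions. We use none of these, and we do not assume the theorem of~\cite{CZ17}.

\paragraph{One Inequality for All Prices.} Let $w_j$ be the contribution of item $j$ to the benchmark. Up to a constant factor, and up to an error that an RPP pays for, a TPT with \emph{arbitrary} prices $p$ earns $p_j$ when item $j$ is sold and $w_j-p_j$ when it is not. The second amount is collected through the entry fees.

\paragraph{Pricing without Knowing the Benchmark.} The price $w_j/2$ would earn $w_j/2$ either way, but we do not know $w_j$. Instead, we move the price up by a small step $\eta$ after each simulated sale, and down by $\eta$ otherwise. A step up from $p_j$ and a later step down from $p_j+\eta$ together earn
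\[
p_j+(w_j-p_j-\eta)=w_j-\eta .
\]
So each item earns about $w_j/2$ per round, whatever $w_j$ is and however the other prices affect its sales. One of the price vectors visited must therefore be good, and sampling identifies it.

\subsection{Related Work}

\paragraph{Simple vs.\ Optimal.} Our revenue bound (Lemma~\ref{lem:benchmark}) is a direct proof of a known type of statement, and it is assembled from known ideas. Thresholds based on ex-ante allocation probabilities come from Chawla and Miller~\cite{CM16} and from~\cite{CZ17}. Truncating at a single level per bidder follows the double-core decomposition of Cai, Chen, and Wu~\cite{CCW23}. The split into a favorite item and the rest, with the tail estimate, is due to Cai, Devanur, and Weinberg~\cite{CDW16}. Discounting payments to pass between nearby valuations is a standard device, used for instance in~\cite{RW15,CZ17}. Lemma~\ref{lem:tariff} combines the revenue-plus-utility accounting of Feldman, Gravin, and Lucier~\cite{FGL15} with entry fees, as~\cite{CZ17} does for one specific price vector. We set the fees from a sampled type as in~\cite{COZ22}, and bound a variance by the self-bounding argument of~\cite{BLM13}; see~\cite{CO21} for its use with an XOS buyer. Lemma~\ref{lem:rpp} is a linear programming version of the $6.75$-approximation of Chawla, Hartline, Malec, and Sivan~\cite{CHMS10}.

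\paragraph{Learning Item Prices.} D\"utting, Kesselheim, Lucier, Reiffenh\"auser, and Singla~\cite{DKLRS24} showed that prices which sell each item with probability $1/2$ give good \emph{welfare}. Rubinstein and Singla~\cite{RS26} made this efficient by running one no-regret learner per item on simulated sales. They use only value and demand queries, and their benchmark too appears only in the analysis. Theirs is the work closest to our algorithm. We apply the same principle to revenue, where it removes the need to optimize the benchmark. Since we can afford polynomially many samples, our learner is plain online gradient descent~\cite{Zin03}.

\section{Preliminaries}\label{sec:prelim}

Bidder $i$ has type $t_i=(t_{ij})_{j\in[m]}$. The $t_{ij}\sim D_{ij}$ are mutually independent, and each $D_{ij}$ is given explicitly on a finite support $\cT_{ij}$. We write $D$ for the distribution of the profile $t$, and $T=\sum_{i,j}|\cT_{ij}|$.

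\paragraph{Valuation Functions.} An XOS bidder has value
\[
v_i(t_i,S)=\max_{k\in[K]}\sum_{j\in S}\alpha^{(k)}_{ij}(t_{ij}),\qquad \alpha^{(k)}_{ij}(t_{ij})\ge0 ,
\]
which is monotone and subadditive in $S$. A constrained-additive bidder has value $\max_{I\subseteq S,\,I\in\mathcal F_i}\sum_{j\in I}t_{ij}$ for a downward-closed family $\mathcal F_i$. This is the special case with one additive function per feasible set. Our running time does not depend on $K$, so we treat both classes at once. Let $V_{ij}=v_i(t_i,\{j\})$, a function of $t_{ij}$ alone. Let $\cV_{ij}$ be its support, and let $F_{ij}(a)=\Pr[V_{ij}\ge a]$.

\paragraph{Mechanisms.} A mechanism assigns disjoint, possibly random bundles to the bidders and charges them. It is BIC if truthful reporting maximizes each bidder's expected utility when the others are truthful, and IR if that expected utility is non-negative for every type. Its expected revenue is $\rev(\cM)$. As usual, a bidder who is indifferent between accepting and declining an offer accepts it.

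\paragraph{Access to the Bidders' Valuations.} A value query returns $v_i(t_i,S)$. A demand query takes $t_i$ and prices $p\in\mathbb R_{\ge0}^m$, and returns a bundle maximizing $v_i(t_i,S)-\sum_{j\in S}p_j$, with ties broken by some fixed rule. Call a price \emph{prohibitive} if it exceeds every singleton value. By subadditivity, an item with such a price is never demanded. Hence one query of each kind gives a favorite bundle inside any set $S$, together with its utility
\[
u_i(t_i,S)=\max_{S'\subseteq S}\Big(v_i(t_i,S')-\sum_{j\in S'}p_j\Big).
\]
The prices in $u_i$ will be clear from context. The bit complexity $b$ of an instance is the largest bit length of a probability in some $D_{ij}$ or of a coefficient $\alpha_{ij}^{(k)}(t_{ij})$.

\section{Computing Prices via Simulation}\label{sec:main}

The following statement contains Theorem~1 of~\cite{COZ22}, because an adjustable demand query with all scaling factors equal to $1$ is a demand query.

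\begin{theorem}\label{thm:main}
Suppose the bidders are XOS or constrained-additive. Given $\delta\in(0,1)$ and value and demand oracles, Algorithm~\ref{alg:main} runs in time $\poly(n,m,T,b,\log(1/\delta))$ and outputs an RPP or a TPT. With probability at least $1-\delta$, its revenue is at least $\opt/71$.
\end{theorem}

Section~\ref{sec:tour} presents four lemmas, and Section~\ref{sec:proof} derives the theorem from them. The first three lemmas are proved in Appendix~\ref{app:proofs}. Besides polynomial-time linear programming, we rely only on the three textbook facts in Appendix~\ref{app:facts}.

\subsection{Tour to Our Algorithm}\label{sec:tour}

\paragraph{Step 0: Find an RPP and a Scale.} Consider the following explicit linear program, which $T$ value queries suffice to write down. It has a variable $y_{ij}(a)\ge0$ for each $a\in\cV_{ij}$, thought of as the probability of offering item $j$ to bidder $i$ at price $a$.
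\begin{equation}\label{eq:lp}
\begin{aligned}
L=\max\quad&\sum_{i,j}\sum_{a}y_{ij}(a)\,a\,F_{ij}(a)\\
\text{s.t.}\quad&\sum_a y_{ij}(a)\le1,\qquad x_{ij}=\sum_a y_{ij}(a)F_{ij}(a)\qquad\forall i,j,\\
&\sum_{j}x_{ij}\le1\quad\forall i,\qquad\quad\sum_{i}x_{ij}\le1\quad\forall j .
\end{aligned}
\end{equation}
If $L=0$, then all values are zero and there is nothing to prove, so we assume $L>0$. The first lemma lets us lose $O(L)$ in all later steps.

\begin{lemma}\label{lem:rpp}
An RPP $\Mpp$ with $\rev(\Mpp)\ge\frac4{27}L$ can be computed deterministically in time $\poly(n,m,T,b)$.
\end{lemma}

\paragraph{Step 1: Bound Revenue by Truncated Welfare.} The thresholds in the next lemma are used only in the analysis.

\begin{lemma}\label{lem:benchmark}
Let $\cM$ be a BIC and IR mechanism, and let $A_i$ be the random bundle it gives bidder $i$ when $t\sim D$. There are thresholds $\tau_i\ge0$ with $\sum_i\tau_i\le L$ such that
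\[
\rev(\cM)\le2\,\core+6L,
\]
where $\core=\sum_i\E\big[v_i(t_i,A_i\cap C_i(t_i))\big]$ and $C_i(t_i)=\{j:V_{ij}\le\tau_i\}$.
\end{lemma}

\paragraph{Step 2: Analyze the Tariff at Arbitrary Prices.} Given prices $p$ and a \emph{reference} type profile $s$, define the TPT $\cM(p,s)$ as follows. The bidders are visited in the order $1,\dots,n$. If the set $S$ remains, bidder $i$'s entry fee is
\[
\min\{u_i(s_i,S),\,mL\}.
\]
If $u_i(t_i,S)$ is at least this fee, she pays it and buys the favorite bundle that the demand oracle returns. Otherwise she leaves. Let $\sold(p,s,t)$ be the set of items sold on the profile $t$.

\begin{lemma}\label{lem:tariff}
In the setting of Lemma~\ref{lem:benchmark}, there are $w_1,\dots,w_m\in[0,L]$ with $\sum_jw_j=\core$ such that, for every $p\in\mathbb R^m_{\ge0}$ and independent $s,t\sim D$,
\[
4\,\E_s\big[\rev(\cM(p,s))\big]\ \ge\ \E_{s,t}\big[G(p,\sold(p,s,t))\big]-\frac L2,
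\]
where $G(p,J)=\sum_{j\in J}p_j+\sum_{j\notin J}(w_j-p_j)$.
\end{lemma}

\paragraph{Step 3: Raise and Lower the Prices.} Fix a number of rounds $N$, and let $\eta=L/\sqrt N$. Start from $p^1=0$. If $J^\ell$ is the set of items sold in round $\ell$, let
\begin{equation}\label{eq:update}
p_j^{\ell+1}=\begin{cases}\min\{p_j^\ell+\eta,\,L\}&\text{if }j\in J^\ell,\\ \max\{p_j^\ell-\eta,\,0\}&\text{if }j\notin J^\ell.\end{cases}
\end{equation}
This rule does not involve $w$.

\begin{lemma}\label{lem:walk}
For all $w\in[0,L]^m$ and all sets $J^1,\dots,J^N\subseteq[m]$,
\[
\frac1N\sum_{\ell=1}^NG(p^\ell,J^\ell)\ge\frac12\sum_jw_j-m\eta .
\]
\end{lemma}

\begin{proof}
Fix an item $j$. Let $d_\ell=p_j^\ell-w_j/2$, and let $\sigma_\ell$ be $1$ if $j\in J^\ell$ and $-1$ otherwise. The item contributes $w_j/2+\sigma_\ell d_\ell$ to $G(p^\ell,J^\ell)$. Clipping a price to $[0,L]$ does not move it away from $w_j/2$, so
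\[
d_{\ell+1}^2\le(d_\ell+\eta\sigma_\ell)^2=d_\ell^2+2\eta\,\sigma_\ell d_\ell+\eta^2 .
\]
Summing over $\ell$ and using $d_1^2\le L^2=N\eta^2$ gives $\sum_\ell\sigma_\ell d_\ell\ge-N\eta$. Now sum over the items.
\end{proof}

\subsection{Our Algorithm and the Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{algorithm}[H]
\caption{\quad Raise-and-Lower}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $L$ and $\Mpp$. Set $\lambda=\lceil\ln(3nm/\delta)\rceil$, $N=(10^4nm\lambda)^2$, $\eta=L/\sqrt N$, and $p^1=0$.
\State For $\ell=1,\dots,N$: draw fresh independent $s^\ell,t^\ell\sim D$, run $\cM_\ell=\cM(p^\ell,s^\ell)$ on $t^\ell$, and update the prices by~\eqref{eq:update} with $J^\ell=\sold(p^\ell,s^\ell,t^\ell)$.
\State Score each $\cM_\ell$ by its average revenue on $N$ fresh profiles from $D$. Give $\Mpp$ the score $\frac4{27}L$.
\State Output a mechanism with the highest score.
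\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After line 1, the algorithm performs $O(N^2)$ simulations with $O(n)$ queries each. The item prices are multiples of $\eta$ in $[0,L]$, so they have polynomial bit length. This gives the running time.

Let $\eps=10^{-3}$, and apply Lemmas~\ref{lem:benchmark} and~\ref{lem:tariff} to an optimal mechanism. Define
\[
Y_\ell=4\,\rev(\cM_\ell)-G(p^\ell,J^\ell).
\]
The earlier rounds determine $p^\ell$, so by Lemma~\ref{lem:tariff} the expectation of $Y_\ell$ given those rounds is at least $-L/2$. On every profile, the revenue of $\cM_\ell$ is between $0$ and $nmL+mL\le2nmL$. Also $|G(p^\ell,J^\ell)|\le mL$. Hence $Y_\ell$ lies in a fixed interval of length $10nmL$. The Hoeffding--Azuma inequality (Fact~\ref{fact:azuma}) gives two events.
\begin{itemize}
\item Except with probability $e^{-2\lambda^2}$, we have $\frac1N\sum_\ell Y_\ell\ge-L/2-\eps L$.
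\item Except with probability $2Ne^{-50\lambda^2}$, the score of every $\cM_\ell$ is within $\eps L$ of $\rev(\cM_\ell)$.
\end{itemize}
Since $2N\le e^{20+4\lambda}$, each failure probability is at most $e^{-\lambda}\le\delta/3$.\footnote{If only fair random bits are available, the remaining $\delta/3$ pays for cutting off rejection sampling from the $D_{ij}$ after polynomially many trials.} Assume that both events hold.

Let $R=\max_\ell\rev(\cM_\ell)$. The first event, Lemma~\ref{lem:walk}, and $m\eta\le\eps L$ give $4R\ge\core/2-L/2-2\eps L$. By Lemma~\ref{lem:benchmark},
\[
\opt\le2\,\core+6L\le16R+(8+8\eps)L .
\]
Let $\alg$ be the revenue of the output. The second event and Lemma~\ref{lem:rpp} give $\alg\ge R-2\eps L$ and $\alg\ge(\frac4{27}-\eps)L$. Therefore
\[
\opt\le16\,\alg+(8+40\eps)L\le\Big(16+\frac{8.04}{0.147}\Big)\alg\le71\,\alg.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:order}
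The bidders may be numbered in any way, so the theorem holds for any given arrival order. A remark in~\cite{COZ22} adds that their prices serve all orders at once. Theorem~\ref{thm:main} does not need this property, but Appendix~\ref{app:order} recovers it with the oracles of~\cite{COZ22} and a larger constant.
\end{remark}

\appendix

\section{Additional Preliminaries}\label{app:facts}

\begin{fact}[One buyer and one item~\cite{Mye81}]\label{fact:myerson}
A buyer has a random value $X\ge0$ with finite support. She faces a finite menu of pairs $(x,\rho)\in[0,1]\times\mathbb R$ that includes $(0,0)$, and picks a pair maximizing $Xx-\rho$. Then her expected payment $\E[\rho]$ is at most $\max_{a\ge0}a\Pr[X\ge a]$.
\end{fact}

\begin{fact}[Efron--Stein; Theorem 3.1 of~\cite{BLM13}]\label{fact:es}
Let $Z$ be a bounded function of independent random variables $X_1,\dots,X_m$. For each $j$, let $Z_j$ be any bounded function of the variables other than $X_j$. Then $\Var[Z]\le\sum_j\E[(Z-Z_j)^2]$.
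\end{fact}

\begin{fact}[Hoeffding--Azuma~\cite{Hoe63}]\label{fact:azuma}
Let $Y_1,\dots,Y_N$ be adapted to a filtration $(\mathcal H_\ell)$ and take values in a fixed interval of length $B$. For every $a>0$,
\[
\Pr\Big[\frac1N\sum_\ell\big(Y_\ell-\E[Y_\ell\mid\mathcal H_{\ell-1}]\big)\le-a\Big]\le e^{-2Na^2/B^2},
\]
and the same bound holds for the upper tail.
\end{fact}

\section{Missing Details from Section~\ref{sec:main}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:rpp}}

Given RPP prices $(p_{ij})$, call the pair $(i,j)$ \emph{active} if $V_{ij}\ge p_{ij}$. If $(i,j)$ is the only active pair involving bidder $i$ or item $j$, then $i$ buys $j$. So the revenue is at least
\[
\Phi=\sum_{i,j}p_{ij}F_{ij}(p_{ij})\prod_{i'\ne i}\big(1-F_{i'j}(p_{i'j})\big)\prod_{j'\ne j}\big(1-F_{ij'}(p_{ij'})\big).
\]
Solve~\eqref{eq:lp}. Independently for each pair, let $p_{ij}=a$ with probability $y_{ij}(a)/3$, and let $p_{ij}$ be prohibitive otherwise. Then $\E[F_{ij}(p_{ij})]=x_{ij}/3$, so each of the two products has expectation at least $2/3$. By independence, $\E[\Phi]\ge\frac L3\cdot\frac23\cdot\frac23=\frac4{27}L$.

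After some prices are fixed, the conditional expectation of $\Phi$ is still a sum of products of explicit expectations, so we can compute it exactly. Fix the prices one at a time, never letting it decrease.\qed

\subsection{Proof of Lemma~\ref{lem:benchmark}}

We use one property of $L$. If $a_{ij}\ge0$ and $0\le z_{ij}\le F_{ij}(a_{ij})$, and every row and column of the matrix $z$ sums to at most $1$, then
\begin{equation}\label{eq:L}
\sum_{i,j}a_{ij}z_{ij}\le L .
\end{equation}
Indeed, for each pair with $z_{ij}>0$, round $a_{ij}$ up to the nearest $a\in\cV_{ij}$ and put $y_{ij}(a)=z_{ij}/F_{ij}(a)$. With all other $y$'s zero, this is feasible for~\eqref{eq:lp} and has value at least the left side of~\eqref{eq:L}.

\paragraph{The Thresholds.} Let $q_{ij}=\Pr[j\in A_i]$, so that $\sum_iq_{ij}\le1$. Let $h_{ij}(a)=\min\{q_{ij},F_{ij}(a)\}$. This is a non-increasing, left-continuous step function that vanishes for large $a$, so the following maxima are attained:
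\[
\tau_i=\max\Big(\{0\}\cup\Big\{a\ge0:\sum_jh_{ij}(a)\ge1\Big\}\Big),\qquad r_{ij}=\max_{a>\tau_i}\,a\,h_{ij}(a).
\]
By the definition of $\tau_i$,
\begin{equation}\label{eq:row}
\sum_jh_{ij}(a_j)\le\sum_jh_{ij}\big(\min_{j'}a_{j'}\big)<1\qquad\text{whenever }a_1,\dots,a_m>\tau_i .
\end{equation}
We apply~\eqref{eq:L} twice. Both times $z_{ij}\le h_{ij}(a_{ij})\le q_{ij}$, so only the row sums need checking.
\begin{itemize}
\item Let $a_{ij}$ attain $r_{ij}$, and let $z_{ij}=h_{ij}(a_{ij})$. The rows are bounded by~\eqref{eq:row}, so $\sum_{i,j}r_{ij}\le L$.
\item Let $a_{ij}=\tau_i$. If $\tau_i>0$, let $z_{ij}=h_{ij}(\tau_i)/\sum_{j'}h_{ij'}(\tau_i)$, so that row $i$ sums to exactly $1$. Otherwise let $z_{ij}=0$. This gives $\sum_i\tau_i\le L$.
\end{itemize}
Now fix a bidder, drop the index $i$, and put $r=\sum_jr_j$. Let $\pi(t)$ be her expected payment when her type is $t$. It remains to prove
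\begin{equation}\label{eq:goal}
\E[\pi(t)]\le2\,\E[v(t,A\cap C(t))]+6r .
\end{equation}

\paragraph{Middle and High Items.} An item $j\notin C(t)$ is \emph{high} if $F_j(V_j)\le q_j$, and \emph{middle} otherwise. Since $F_j$ is non-increasing, there is $\theta_j>\tau$ such that $j$ is high exactly when $V_j\ge\theta_j$, and $h_j=F_j$ on $[\theta_j,\infty)$. (Take the smallest value at which $j$ is high, or a very large number if there is none.) By~\eqref{eq:row}, and by the definition of $r_j$ applied at $\max\{a,\theta_j\}$,
\begin{equation}\label{eq:high}
\sum_j\Pr[j\text{ high}]\le1\qquad\text{and}\qquad a\Pr[j\text{ high},\,V_j\ge a]\le r_j\quad\text{for all }a\ge0 .
\end{equation}
The \emph{favorite} $j^*=j^*(t)$ is the high item with the largest $V_j$, with ties broken by index. Put $j^*=0$ if no item is high. Let $\rest(t)=\E[v(t,A\setminus\{j^*\})\mid t]$.

\paragraph{The Favorite Item.} Let $x_j(t)=\Pr[j\in A\mid t]$. For each item $j$, form the single-item menu consisting of $(0,0)$ and the pairs $(x_j(t'),\pi(t')/2)$ for all types $t'$. For each value $a$, fix a best option in this menu, and let $\rho_j(a)$ be its price.

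Consider a type $t$ with favorite $j$, and let $(x,\rho)$ be the option fixed for the value $V_j$. Then
\begin{align*}
V_j\,x_j(t)+\rest(t)-\pi(t)&\ge V_j\,x-2\rho,\\
V_j\,x-\rho&\ge V_j\,x_j(t)-\pi(t)/2 .
\end{align*}
The first line follows from BIC and IR. Its left side is at least her truthful utility, by subadditivity. Its right side is at most her utility from reporting the type $t'$ behind $(x,\rho)$, by monotonicity, or is $0$ if the option is $(0,0)$. The second line holds by the choice of $(x,\rho)$. Adding the two gives $\pi(t)\le2\,\rest(t)+2\rho_j(V_j)$. For a type with no favorite, IR gives $\pi(t)\le\rest(t)\le2\,\rest(t)$.

Apply Fact~\ref{fact:myerson} to the distribution of $V_j$ conditioned on $j^*=j$. Together with~\eqref{eq:high}, it gives
\[
\E\big[\rho_j(V_j)\,\ind[j^*=j]\big]\le\max_{a\ge0}\,a\Pr[j^*=j,\,V_j\ge a]\le r_j .
\]
Hence $\E[\pi(t)]\le2\,\E[\rest(t)]+2r$.

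\paragraph{The Other Items.} By subadditivity,
\[
\E[\rest(t)]\le\E[v(t,A\cap C(t))]+\sum_j\E\big[V_j\ind[j\in A,\ j\text{ middle}]\big]+\sum_j\E\big[V_j\ind[j\text{ high},\ j\ne j^*]\big].
\]
If $j$ is middle at the value $a$, then $aq_j=a\,h_j(a)\le r_j$. Taking the largest such $a$ and using $\Pr[j\in A]=q_j$, we see that the first sum is at most $r$.

If $j$ is high but not the favorite, then some other high item $j'$ has $V_{j'}\ge V_j$. Condition on a value $V_j=a$ at which $j$ is high. By independence and~\eqref{eq:high}, the conditional expectation of the $j$-th term of the second sum is at most
\[
\sum_{j'\ne j}a\Pr[j'\text{ high},\,V_{j'}\ge a]\le r .
\]
So the second sum is at most $r\sum_j\Pr[j\text{ high}]\le r$. Thus $\E[\rest(t)]\le\E[v(t,A\cap C(t))]+2r$, which proves~\eqref{eq:goal}.\qed

\subsection{Proof of Lemma~\ref{lem:tariff}}

\paragraph{The Item Contributions.} Run $\cM$ on $t\sim D$, and let $B_i=A_i\cap C_i(t_i)$. These sets are disjoint. For each $i$, choose an additive function $k_i$ that attains $v_i(t_i,B_i)$. Put $\gamma_j=\alpha_{ij}^{(k_i)}(t_{ij})$ if $j\in B_i$, and $\gamma_j=0$ if $j$ is in no $B_i$. In the first case $\gamma_j\le V_{ij}\le\tau_i\le L$. So the numbers $w_j=\E[\gamma_j]$ lie in $[0,L]$ and sum to $\core$.

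Fix $p$. For a fixed set $S$, let $U_i(S)=\E_{t_i}[u_i(t_i,S\cap C_i(t_i))]$, which is monotone in $S$. The bundle $S\cap B_i$ shows that $u_i(t_i,S\cap C_i(t_i))\ge\sum_{j\in S\cap B_i}(\gamma_j-p_j)$. Sum over $i$ and take expectations. As the $B_i$ are disjoint and $p\ge0$,
\begin{equation}\label{eq:utility}
\sum_iU_i(S)\ge\sum_{j\in S}(w_j-p_j)\qquad\text{for every }S\subseteq[m].
\end{equation}

\paragraph{One Entry Fee.} Fix $i$ and $S$, and let $Z=u_i(t_i,S\cap C_i(t_i))$, so that $\E[Z]=U_i(S)$. We can write
\[
Z=\max_{k\in[K]}\sum_{j\in S}c_j^{(k)},\qquad\text{where }c_j^{(k)}=\max\{\alpha_{ij}^{(k)}(t_{ij})-p_j,\,0\}\cdot\ind[V_{ij}\le\tau_i]\in[0,\tau_i].
\]
For $j\in S$, let $Z_j$ be the same maximum with item $j$ omitted. It does not depend on $t_{ij}$. If $k$ attains $Z$, then $0\le Z-Z_j\le c_j^{(k)}$, and so $\sum_{j\in S}(Z-Z_j)^2\le\tau_iZ$. By Fact~\ref{fact:es}, $\Var[Z]\le\tau_iU_i(S)$.

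Let $Z'$ be the independent copy of $Z$ obtained by using $s_i$ in place of $t_i$. By the Cauchy--Schwarz and AM--GM inequalities,
\[
\E|Z-Z'|\le\sqrt{2\Var[Z]}\le\sqrt{2\tau_iU_i(S)}\le U_i(S)+\tau_i/2 .
\]
Let $X=\min\{u_i(t_i,S),mL\}$ and $X'=\min\{u_i(s_i,S),mL\}$. When $S$ remains, bidder $i$ pays the fee $X'$ exactly if $X\ge X'$. Since $Z\le m\tau_i\le mL$, we have $X\ge Z$, and likewise $X'\ge Z'$. By the symmetry between $t_i$ and $s_i$, her expected fee satisfies
\begin{equation}\label{eq:fee}
\begin{aligned}
4\,\E\big[X'\ind[X\ge X']\big]&\ge2\,\E[\min\{X,X'\}]\ge2\,\E[\min\{Z,Z'\}]\\
&=2U_i(S)-\E|Z-Z'|\ge U_i(S)-\tau_i/2 .
\end{aligned}
\end{equation}

\paragraph{Putting Everything Together.} Run $\cM(p,s)$ on $t$. Let $S_i$ be the set that remains for bidder $i$, and let $S_{n+1}\subseteq S_i$ be the set left unsold at the end. The set $S_i$ is independent of $(s_i,t_i)$, so~\eqref{eq:fee} applies conditionally on it. By the monotonicity of $U_i$ and by~\eqref{eq:utility}, four times the expected total of the fees is at least
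\[
\sum_i\Big(\E[U_i(S_i)]-\frac{\tau_i}2\Big)\ \ge\ \E\Big[\sum_iU_i(S_{n+1})\Big]-\frac L2\ \ge\ \E\Big[\sum_{j\in S_{n+1}}(w_j-p_j)\Big]-\frac L2 .
\]
The seller also collects the item payments $\sum_{j\notin S_{n+1}}p_j\ge0$. Adding them proves the lemma.\qed

\section{One Tariff for All Arrival Orders}\label{app:order}

We justify Remark~\ref{rem:order}. Let $\cM$ be the output of Algorithm~\ref{alg:main}. We can simulate $\cM$, so we can estimate the quantities that Lemmas~\ref{lem:benchmark} and~\ref{lem:tariff} associate with it. By Fact~\ref{fact:azuma}, all estimates below reach the stated accuracy with probability $1-\delta$ after $\poly(n,m,\log(1/\delta))$ simulations.

Let $\hat q_{ij}$ be the empirical frequency of the event $j\in A_i$, accurate to within $1/n$. Repeat the proof of Lemma~\ref{lem:benchmark} with $q_{ij}=(\hat q_{ij}+1/n)/2$. We still have $\sum_iq_{ij}\le1$, and now $\Pr[j\in A_i]\le2q_{ij}$. The only change is that the bound for the middle items doubles, so $\rev(\cM)\le2\,\core+8L$.

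The thresholds $\tau_i$ are now known, and we can sample each $\gamma_j\in[0,L]$. For XOS bidders, the adjustable demand oracle returns an additive function attaining $v_i(t_i,B_i)$. For constrained-additive bidders, a demand query with exponentially small positive prices on $B_i$ and prohibitive prices elsewhere returns a best feasible subset of $B_i$. Estimate each $w_j$ to within $L/m$, and let $p_j$ be half the estimate. Then $G(p,J)\ge\core/2-L/2$ for \emph{every} set $J$.

The proof of Lemma~\ref{lem:tariff} applies to every arrival order and every rule for choosing among favorite bundles. So $\cM(p,s)$, with $s\sim D$ drawn by the mechanism as in~\cite{COZ22}, earns at least $\core/8-L/4$ in all of these cases. If the estimates sum to at least $5L$, output this tariff: then $\core\ge4L$, and it earns at least $\core/16\ge\rev(\cM)/64$. Otherwise $\core\le6L$, and $\Mpp$ earns at least $\frac4{27}L\ge\rev(\cM)/135$ in every order.

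\begin{thebibliography}{DKLRS24}

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem[CCW23]{CCW23} Y.~Cai, Z.~Chen, and J.~Wu. Simultaneous auctions are approximately revenue-optimal for subadditive bidders. In \emph{FOCS}, 2023. arXiv:2310.07977.

\bibitem[CDW16]{CDW16} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016. arXiv:1812.01577.

\bibitem[CHMS10]{CHMS10} S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.

\bibitem[CM16]{CM16} S.~Chawla and J.~B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In \emph{EC}, 2016. arXiv:1603.03806.

\bibitem[CO21]{CO21} Y.~Cai and A.~Oikonomou. On simple mechanisms for dependent items. In \emph{EC}, 2021. arXiv:2106.10814.

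\bibitem[COZ22]{COZ22} Y.~Cai, A.~Oikonomou, and M.~Zhao. Computing simple mechanisms: Lift-and-round over marginal reduced forms. In \emph{STOC}, 2022. arXiv:2111.03962.

\bibitem[CZ17]{CZ17} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via duality. In \emph{STOC}, 2017. arXiv:1611.06910.

\bibitem[DKLRS24]{DKLRS24} P.~D\"utting, T.~Kesselheim, B.~Lucier, R.~Reiffenh\"auser, and S.~Singla. Online combinatorial allocations and auctions with few samples. In \emph{FOCS}, 2024. arXiv:2409.11091.

\bibitem[FGL15]{FGL15} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Mye81]{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

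\bibitem[RS26]{RS26} A.~Rubinstein and S.~Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.

\bibitem[RW15]{RW15} A.~Rubinstein and S.~M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. In \emph{EC}, 2015.

\bibitem[Zin03]{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

\end{thebibliography}

\end{document}
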